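# Iterated Re-Encoding in Algebraic Soft-Decoding of Reed-Solomon Codes

Claude

*Autonomous unpublished manuscript*

*Abstract* — Re-encoding removes $k$ points from the interpolation problem that arises in decoding an $(n,k)$ Reed-Solomon code. Each remaining point still contributes a number of constraints quadratic in its multiplicity. We give a further transformation that makes this number linear, up to logarithmic factors. It applies to arbitrary multiplicities over every finite field, and it yields an interpolation polynomial of exactly minimal weighted degree. Consequently, a problem with $N$ constraints can be solved by a randomized algorithm in $\tilde O(n^2N/k)$ field operations. For a fixed code this is quasi-linear in $N$, whereas the previous bound was $\tilde O(N^{(\omega+1)/2})$, with $\omega$ the exponent of matrix multiplication. For codes of constant rate and arbitrary length, we obtain $\tilde O(N^{2-2/\omega})$.

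## I. Introduction

The decoders of Sudan [20], Guruswami and Sudan [7], and Koetter and Vardy [16] all compute a polynomial $\mathcal Q(X,Y)$ of small $(1,k-1)$-weighted degree that passes through given points with given multiplicities. A point of multiplicity $m$ imposes $m(m+1)/2$ linear constraints. If there are $N$ constraints in all, the $Y$-degree of $\mathcal Q$ is bounded by an integer $r\approx\sqrt{2N/(k-1)}$. The last two decoders approach their limiting performance as the multiplicities grow, so the dependence of the cost on the multiplicities matters.

Koetter's algorithm finds $\mathcal Q$ in $O(rN^2)$ operations. Koetter, Ma, and Vardy [15, Theorem 9] proved that any set $\mathcal R$ of $k$ points with distinct $X$-coordinates can be eliminated by re-encoding. This replaces $N$ by the number $N'$ of constraints at the other points. Chowdhury, Jeannerod, Neiger, Schost, and Villard [4] combined re-encoding with structured linear algebra, and obtained $\tilde O(r^{\omega-1}m^2(n-k))$ for uniform multiplicity $m$. For arbitrary multiplicities, the best published bound we know is $\tilde O(r^{\omega-1}N)$, due to Jeannerod, Neiger, Schost, and Villard [10,11]. Their algorithms can also be combined with re-encoding. The recent decoders that go beyond the Johnson radius [3,12] use a different interpolation problem, which involves derivatives.

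Here we replace $N'$ by the quantity

$$T\;\stackrel{\rm def}{=}\;\min\Big\{nr,\;\; r+\sum_{(x,y)\notin\mathcal R}m_{x,y}\Big\},\tag{1}$$

which is linear in the multiplicities. We reduce the interpolation problem to polylogarithmically many linear problems, each with $\tilde O(T)$ constraints. The total cost (Theorem 12) is

$$\tilde O\big(k+T\cdot\min\{r^{\omega-1},\,nr\}\big).\tag{2}$$

The first term in the minimum saves a factor of the multiplicity over [4,10,11], while retaining the gain from re-encoding. The second term needs no fast matrix multiplication. For a fixed code, it lowers the exponent of the multiplicity from $\omega+1$ to $2$, which is optimal because the output has quadratic size.

The transformation expresses the solution through solutions of problems with half the multiplicities. The closest earlier idea is due to Trifonov [21], who builds the interpolation ideal for uniform multiplicities by repeated squaring and random products. The cost of that method is estimated heuristically as $O(m^3n^2)$; see [4]. We need in addition to control degrees, for which we adapt the subadditivity of multiplier and test ideals [5,8], using the Frobenius components of [2]. We also need to show that three multipliers suffice at each step. Generation by a few random sections was used for curves by Khuri-Makdisi [14].

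Section II fixes notation, and Section III puts the re-encoded problem into a normal form. Section IV shows how to halve the multiplicities. Section V constructs and solves the small linear problems. The algorithm is assembled in Section VI, and Section VII states what remains open.

## II. Definitions and Preliminaries

We work over a finite extension $\mathbb F$ of the code alphabet $\mathbb F_q$. The notation $\tilde O$ hides factors polynomial in $\log(nr)$, and $\omega\in(2,3]$ is any feasible exponent for matrix multiplication. A probability is *negligible* if it is at most $(nr)^{O(1)}/|\mathbb F|$. To *sample* a vector space is to draw an element whose distribution is within negligible statistical distance of uniform. We write $[m]^+=\max\{m,0\}$. A product of vector spaces means the span of the products of their elements.

We use the standard quasi-linear algorithms for polynomial multiplication, division, Taylor shift, and simultaneous remaindering, and for randomized bivariate gcd over a large field [6]. We also use two solvers.

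**(S1)** Consider homogeneous $\mathbb F[X]$-linear congruences in $d$ unknown polynomials. Suppose the moduli are powers of linear polynomials, of total degree at most $s$, where $s\ge d$. Then the shifted Popov basis of the solution module can be computed in $\tilde O(d^{\omega-1}s)$ operations, for any shift [11, Theorem 1.3]. If the shift is the negative of a vector of degree bounds, the solutions within those bounds are the combinations of basis rows whose coefficients obey explicit degree bounds.

**(S2)** Suppose a linear map between spaces of dimension at most $s$ can be evaluated in $C$ operations. Then a uniform kernel vector can be found in $\tilde O(s(C+s))$ operations, with failure probability $s^{O(1)}/|\mathbb F|$ [13,22].

**Definition 1.** A *configuration* consists of at most $n$ elements $x\in\mathbb F$, called *columns*, and finitely many distinct *points* $p=(x,t_p)$ in these columns. Some columns are *marked*. The *sites* are the marked columns and the points. For $f\in\mathbb F[X,W]$, put

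$$f_x(u,t)=\begin{cases}f(x+u,\,ut)&x\text{ marked},\\ f(x+u,\,t)&\text{otherwise},\end{cases}\qquad f_p(u,w)=f_x(u,\,t_p+w).$$

Let $v_x(f)$ be the order of $f_x$ in $u$, and let $v_p(f)$ be the least total degree of a term of $f_p$. Each of these is a valuation.

**Definition 2.** A *class* $D=(a,\rho;m)$ consists of integers $a,\rho$ and a nonnegative integer $m_\alpha$ for each site $\alpha$. Set $m_x=0$ for unmarked columns. Put $|m|=\sum_\alpha m_\alpha$, $b_x=m_x$, and $b_p=m_x+m_p$ for $p$ in column $x$. Define

$$L(D)=\{f\in\mathbb F[X,W]:\ \deg_Xf\le a,\ \deg_Wf\le\rho,\ v_\alpha(f)\ge b_\alpha\text{ for all }\alpha\}.$$

The class is *admissible* if $m_x\ge\sum_{p\text{ in }x}m_p$ for every marked $x$. We write $D\le D'$ if $a\le a'$, $\rho\le\rho'$, and $b_\alpha\ge b'_\alpha$ for all $\alpha$.

Thus $D\le D'$ implies $L(D)\subseteq L(D')$, and always $L(D)L(D')\subseteq L(D+D')$. We use the classes $F=(1,0;0)$ and $J=(1,1;0)$ throughout.

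In a marked column, the coefficient of $u^j$ in $f_x$ has degree at most $j$ in $t$. So $v_x(f)\ge m_x$ amounts to $m_x(m_x+1)/2$ equations. Given these, $u^{m_x}$ divides $f_p$, and $v_p(f)\ge b_p$ amounts to $m_p(m_p+1)/2$ more. Hence, for $a,\rho\ge0$,

$$\dim L(D)\ge(a+1)(\rho+1)-\tfrac12\sum_\alpha m_\alpha(m_\alpha+1).\tag{3}$$

Classes have the following geometric meaning. Over $\overline{\mathbb F}$, blow up $\mathbb P^1\times\mathbb P^1$ at $(x,0)$ for each marked $x$, and at the points in unmarked columns. For each point $p$ in a marked column, also blow up the direction of slope $t_p$ at $(x,0)$. Call the resulting surface $S$. Let $E_\alpha$ and $\Gamma_\alpha$ be the total and strict transforms of the exceptional curves. Then $D$ is the divisor class

$$\mathcal O(a,\rho)-\sum m_\alpha E_\alpha=\mathcal O(a,\rho)-\sum b_\alpha\Gamma_\alpha .$$

Its space of sections is $L(D)\otimes\overline{\mathbb F}$, and $D^2=2a\rho-\sum m_\alpha^2$. Admissibility says that $D\cdot\Gamma_\alpha\ge0$ for all $\alpha$.

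A class is *nef* if it meets every curve on $S$ nonnegatively. A nef class is admissible and has $D^2\ge0$. Intersecting it with the strict transforms of the lines $X=x$ shows that $m_\alpha\le\rho$ for all $\alpha$.

**Lemma 1.** *If $P$ is nef, $\theta\ge0$ is real, and $D\ge\theta P$ is admissible, then $D$ is nef.*

*Proof.* The difference $D-\theta P$ is a nonnegative combination of the two rulings and the $\Gamma_\alpha$. So $D$ is nonnegative on every irreducible curve other than the $\Gamma_\alpha$. Admissibility covers these. ∎

**Lemma 2.** *Let $D=(a,\rho;m)$ be admissible, and let there be $s$ sites. For $f$ of bidegree at most $(a,\rho)$, all the numbers $\min\{v_\alpha(f),b_\alpha\}$ can be computed in $\tilde O((\rho+1)(a+|m|+s))$ operations.*

*Proof.* For any integers $d_x$, simultaneous remaindering gives all $f_x\bmod u^{d_x}$ in $\tilde O((\rho+1)(a+\sum d_x))$ operations. Each coefficient of a power of $u$ in $f_p$ then costs one Taylor shift, or $\tilde O(\rho+1)$ operations. This settles the unmarked columns.

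In a marked column, $b_p\le2m_x$, so take $d_x=2m_x$. Only the case $v_x(f)<2m_x$ needs more work. The lowest coefficient of $f_x$ has degree at most $v_x(f)$ in $t$, and it vanishes at $t_p$ to order at least $v_p(f)-v_x(f)$. Hence $\sum_p(v_p(f)-v_x(f))<2m_x$. At $p$, at most $v_p(f)-v_x(f)+1$ coefficients need to be shifted. ∎

## III. The Interpolation Problem

Let $k\ge2$. Let $\mathcal P\subseteq\mathbb F_q^2$ be a set of points whose $X$-coordinates are among the $n$ code locators, with positive multiplicities $m_{x,y}$. Put $N=\frac12\sum m_{x,y}(m_{x,y}+1)$.

**Definition 3 (Interpolation problem).** Find a nonzero $\mathcal Q(X,Y)$ of least $(1,k-1)$-weighted degree having multiplicity at least $m_{x,y}$ at every $(x,y)\in\mathcal P$.

Counting monomials shows that every solution has $Y$-degree at most $r$, where $r$ is defined by

$$(k-1)\,r(r+1)/2\;\le\;N\;<\;(k-1)(r+1)(r+2)/2.\tag{4}$$

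As in [15], we assume that $\mathcal P$ contains a set $\mathcal R=\{(x_i,y_i):1\le i\le k\}$ with distinct $x_i$. In particular, $r\ge1$. Denote the multiplicities of these points by $\nu_i$. Let $e(X)$ be the polynomial of degree less than $k$ through $\mathcal R$, and put $g=\prod(X-x_i)$ and $\psi=\prod(X-x_i)^{\nu_i}$. The *reduced form* of $\mathcal Q$ is the polynomial

$$\mathcal H(X,Y)=\mathcal Q\big(X,\,e(X)+g(X)Y\big)/\psi(X).\tag{5}$$

It is the object computed in [15, Theorem 9] and factored in [15, Theorem 10].

The next proposition is a variant of re-encoding in which a point of multiplicity $\nu$ becomes a marked column of multiplicity $r_0-\nu$. The same exchange relates the parameters of Wu's decoder [23] to those of Guruswami and Sudan; see [1].

**Proposition 3.** *Let $|\mathbb F|>3T$. In $\tilde O(k+rT)$ operations one can construct an integer $r_0\le r$, a configuration with at most $3T$ sites, and admissible multiplicities $m$ with $|m|\le3T$, having the following property. Let $a^*$ be the least $a$ with $L(a,r_0;m)\ne0$. Then $a^*\le|m|$, and any nonzero element of $L(a^*,r_0;m)$ gives the reduced form of a solution in $\tilde O(rT)$ operations.*

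*Proof.* Let $T'$ be the sum of the multiplicities outside $\mathcal R$. We use the fact that $\sum_j a_j(X)Y^j$ has multiplicity at least $\nu$ at $(x,0)$ if and only if $(X-x)^{[\nu-j]^+}$ divides $a_j$ for all $j$.

*Choice of $r_0$.* Let a solution $\mathcal Q$ have $Y$-degree $\rho$. Applying this fact to the top coefficient of $\mathcal Q(X,Y+e)$ shows that the weighted degree of $\mathcal Q$ is at least

$$(k-1)\rho+\sum_i[\nu_i-\rho]^+=\sum_i\nu_i+\sum_i[\rho-\nu_i]^+-\rho .$$

On the other hand, $\prod_{\mathcal P}(X-x)^{m_{x,y}}$ meets all the constraints and has degree $\sum\nu_i+T'$. So $\sum_i[\rho-\nu_i]^+\le T'+r$. Let $r_0\le r$ be the largest integer that satisfies this inequality in place of $\rho$. We may restrict to $Y$-degree at most $r_0$.

*Overfull columns.* If the multiplicities above $x$ sum to more than $r_0$, then $\mathcal Q(x,Y)=0$. Dividing by $X-x$ lowers each positive multiplicity above $x$ by one. Let $c_x\ge0$ be least with $\sum_y[m_{x,y}-c_x]^+\le r_0$. Then $\mathcal Q=\Pi\mathcal Q_0$, where $\Pi=\prod(X-x)^{c_x}$ and $\mathcal Q_0$ is minimal for the lowered multiplicities $[m_{x,y}-c_x]^+$ and $Y$-degree at most $r_0$. Write $\nu_i'=[\nu_i-c_{x_i}]^+$.

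*Change of coordinates.* Put $g_0=g/(X-x_k)$, $\psi_0=\prod_{i<k}(X-x_i)^{\nu'_i}$, and $e_0=e+y_0g_0$. Choose $y_0\in\mathbb F$ so that $e_0$ misses every point of positive lowered multiplicity outside the columns $x_1,\dots,x_{k-1}$. Each such point excludes one value. Define

$$f(X,W)=W^{r_0}\,\mathcal Q_0(X,\,e_0+g_0/W)/\psi_0 .$$

If $\mathcal Q_0(X,Y+e_0)=\sum a_jY^j$, then $f=\sum(a_jg_0^j/\psi_0)W^{r_0-j}$. Mark $x_1,\dots,x_{k-1}$ and set $m_{x_i}=r_0-\nu'_i$. By the divisibility criterion, $\mathcal Q_0$ is a polynomial meeting the constraints at the first $k-1$ points of $\mathcal R$ if and only if $f$ is a polynomial with $v_{x_i}(f)\ge m_{x_i}$ for $i<k$. Since $\deg g_0=k-1$, the weighted degree of $\mathcal Q_0$ equals $\deg_Xf+\deg\psi_0$.

To each other point $(x,y)$ of positive lowered multiplicity associate $p=(x,t_p)$, where

$$t_p=\frac{g_0'(x)}{y-e_0(x)}\ \text{ if $x$ is marked},\qquad t_p=\frac{g_0(x)}{y-e_0(x)}\ \text{ otherwise}.$$

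Let $m_p$ be the lowered multiplicity. The substitution $(u,t)\mapsto(X,Y)$ is a local isomorphism taking $(0,t_p)$ to $(x,y)$. Under it, $f_x$ equals $u^{m_x}\mathcal Q_0$ times a unit. So the constraint at $(x,y)$ becomes $v_p(f)\ge m_x+m_p$.

*Size.* The lowered column sums are at most $r_0$, so $m$ is admissible and $|m|\le2nr$. If $c_{x_i}>0$, the minimality of $c_{x_i}$ shows that $r_0-\nu_i'$ is at most the sum of the other original multiplicities above $x_i$. Therefore

$$|m|\le\sum_i[r_0-\nu_i]^++2T'+r_0\le3T'+2r.$$

Thus $|m|\le3T$. Discard the sites with $m_\alpha=0$, and the columns left without sites. The polynomial $\prod_x(X-x)^{m_x+\sum_{p\text{ in }x}m_p}$ shows that $a^*\le|m|$. The construction costs $\tilde O(|\mathcal P|)$, and $|\mathcal P|\le\min\{k+T',N\}=O(k+rT)$.

*Recovery.* With $Z=(X-x_k)Y-y_0$, we have

$$\mathcal H=(\Pi\psi_0/\psi)\,Z^{r_0}f(X,1/Z).$$

The only possible pole of $\Pi\psi_0/\psi$ is at $x_k$, and its order is at most $r_0$. The order of a zero at $x$ is at most the largest multiplicity above $x$ outside $\mathcal R$. So the numerator has degree at most $\min\{T',\sqrt{2nN}\}=O(T)$, and $\mathcal H$ is computed in $\tilde O(rT)$ operations. Finally, the original constraints and (5) are defined over $\mathbb F_q$. Any nonzero coordinate of $\mathcal H$ in a basis of $\mathbb F/\mathbb F_q$ is therefore the reduced form of a solution over $\mathbb F_q$. ∎

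The configuration is fixed from now on.

## IV. The Halving Transformation

### A. Halving the Multiplicities

The *half* of an admissible class $D=(a,\rho;m)$ with $a,\rho\ge0$ is

$$D'=\big(\lfloor a/2\rfloor,\lfloor\rho/2\rfloor;\,m'\big),\qquad m'_\alpha=\big[\lfloor m_\alpha/2\rfloor-3\big]^+ .$$

It is admissible, and it satisfies

$$|m'|\le|m|/2,\qquad b'_\alpha\le[b_\alpha/2-3]^+,\qquad b_\alpha\le2b'_\alpha+14.\tag{6}$$

**Proposition 4.** $L(D)\subseteq L(J)\,L(D')\,L(D')$.

*Proof.* Let $s$ be a power of the characteristic that exceeds $a$, $\rho$, and all $b_\alpha$. Since $\mathbb F$ is perfect, every polynomial has a unique expansion

$$\phi=\sum_{0\le i,j<s}X^iW^j\,\phi_{ij}^{\,s}.$$

We call the $\phi_{ij}$ its components. Their partial degrees are at most those of $\phi$ divided by $s$. We claim that

$$v_\alpha(\phi_{ij})>v_\alpha(\phi)/s-3\qquad(\phi\ne0).\tag{7}$$

Each $v_\alpha$ is the least weighted degree in suitable affine coordinates. For a point in a marked column these are $X-x$ and $W-t_p(X-x)$, with weights $1$ and $2$. For the other sites they are translates of $X$ and $W$, both of weight $1$. Expand $\phi$ as above in these coordinates. Different summands share no monomials, so the new components all lie in the ideal

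$$\mathfrak a=\{\chi:v_\alpha(\chi)>v_\alpha(\phi)/s-3\}.$$

Thus $\phi=\sum_l\chi_l^s\zeta_l$ with $\chi_l\in\mathfrak a$ and polynomials $\zeta_l$. Then $\phi_{ij}=\sum_l\chi_l(\zeta_l)_{ij}\in\mathfrak a$, which proves (7).

Now let $0\ne f\in L(D)$, and put $\phi=f^{\lfloor s/2\rfloor}$ and $\chi=f^{\lceil s/2\rceil}$. Their components have $X$-degree less than $(a+1)/2$ and $W$-degree less than $(\rho+1)/2$. By (7), they have $v_\alpha>b_\alpha/2-7/2$, and hence $v_\alpha\ge b_\alpha/2-3$. So they lie in $L(D')$. Taking the $(0,0)$-component of $f^s=\phi\chi$ gives

$$f=\sum_{i+i',\,j+j'\in\{0,s\}}X^{(i+i')/s}\,W^{(j+j')/s}\,\phi_{ij}\,\chi_{i'j'}.$$

Since $L(J)$ is spanned by $1,X,W,XW$, the proposition follows. ∎

**Lemma 5.** $\dim L(D')\le\dim L(D)+14|m|$.

*Proof.* We may assume $L(D')\ne0$. Multiplication by a nonzero element embeds $L(D')$ in $L(2D')$. By (6), imposing $v_x\ge b_x$ on $L(2D')$ takes at most $14m_x$ equations. After that, imposing $v_p\ge b_p$ involves at most $14$ total degrees, each with at most $m_p$ terms. The resulting subspace lies in $L(D)$. ∎

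### B. Removing the Common Factor

The elements of $L(D')$ may share a large factor. In decoding, this happens when a codeword has a high score. Removing the factor leaves a nef class.

**Proposition 6.** *Suppose $L(D')\ne0$ and $a,\rho=O(T)$. Let $f_1,f_2$ be independent uniform elements of $L(D')$, and let $G=\gcd(f_1,f_2)$. Define $P_0$ to have the bidegree of $f_1/G$ and*

$$b_\alpha(P_0)=\min\{v_\alpha(f_1/G),\,b'_\alpha\}.$$

*Put $P=2P_0+J$. Except with negligible probability:*

1. *$P_0$ and $P$ are nef, $|m(P_0)|\le|m|$, and $P_0^2\le2\dim L(D')+|m|$.*
2. *$L(D)=G^2V$, where $V=\{f\in L(P):G^2f\in L(D)\}$.*
3. *$V$ is obtained from $L(P)$ by lowering each degree bound by at most $1$ and raising each $b_\alpha(P)$ by at most $14$.*

*Proof.* A uniform vector lies in a given proper subspace with probability at most $1/|\mathbb F|$. So we may assume that $f_1$ and $f_2$ both attain the largest partial degrees and the smallest $v_\alpha$ that occur in $L(D')$. Let $G_0$ be the gcd of all of $L(D')$. Applying the same remark to each irreducible factor of $f_1/G_0$, we may also assume $G=G_0$.

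The strict transforms of the curves $f_1/G=0$ and $f_2/G=0$ have the same class and no common component. This class is therefore nef. Admissibility consists of the inequalities $b_p\ge b_x\ge0$ and, for a marked column with $n_x$ points, $(n_x+1)b_x\ge\sum_pb_p$. These are preserved under componentwise minima. So $P_0$ is admissible, and it is nef by Lemma 1. Hence $P$ is nef too. Admissibility also gives $|m(P_0)|\le2|m'|\le|m|$.

By construction, $L(D')=G\,L(P_0)$, and (3) gives the bound on $P_0^2$. Proposition 4 gives $L(D)\subseteq G^2L(P)$, which is part 2. Finally,

$$a-2\deg_XG\ge2a(P_0),\qquad\rho-2\deg_WG\ge2\rho(P_0),$$

$$b_\alpha-2v_\alpha(G)\le2\big(b'_\alpha-v_\alpha(G)\big)+14\le2b_\alpha(P_0)+14 .$$

This is part 3. ∎

## V. The Small Linear Problems

It remains to parametrize $L(P)$ efficiently. Throughout this section, $P=(a,\rho;m)$ is nef with $\rho\ge1$. The number $U=O(T)$ bounds $a$, $\rho$, $|m|$, $P^2$, and the number of sites. Put

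$$\tau=100\lceil U/\rho\rceil,\qquad h=\max\{1,\lceil\log_2\rho\rceil\},\qquad\kappa=\lceil\log_2h\rceil+1,$$

$$\lambda=2^{\kappa+8}\tau,\qquad\sigma=12\lambda+\kappa\tau .$$

Thus $\rho\tau=O(U)$ and $\sigma=\tilde O(\tau)$. For $i\ge0$, define

$$A_i=\Big(\lceil2^{-i}a\rceil+\tau,\ \lceil2^{-i}\rho\rceil+12;\ \big[\lfloor2^{-i}m\rfloor-1\big]^+\Big),\qquad C_i=A_i-A_{i+1}+\tau F .$$

Directly from the definition, $A_i$ is admissible, $P\le A_0$, $A_i\le2A_{i+1}$, and $C_i\le A_{i+1}$. For $i\ge h$, the multiplicities of $A_i$ and $C_i$ vanish.

### A. Three Multipliers Suffice

**Lemma 7.** *Let $\theta>0$ and $\mu\ge\tau$. Suppose that $a'+1\ge\theta a+\mu$, $\rho'+1\ge\theta\rho$, and $0\le m'_\alpha\le\min\{\theta m_\alpha+1,\,12\theta m_\alpha\}$ for all $\alpha$. Then*

$$\dim L(a',\rho';m')\ge\mu(\rho'+1)/2 .$$

*In particular, $L(C_i)\ne0$.*

*Proof.* We have $m'_\alpha(m'_\alpha+1)\le m'_\alpha(\theta m_\alpha+2)\le\theta^2m_\alpha^2+25\theta m_\alpha$. By (3), the dimension is at least

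$$\mu(\rho'+1)+\theta^2P^2/2-13\theta U .$$

Now use $P^2\ge0$ and $\theta U\le(\rho'+1)\tau/100$. For $C_i$, take $\theta=2^{-i-1}$ and $\mu=\tau$. Its multiplicity at $\alpha$ is zero if $\theta m_\alpha<1$, and is $\lfloor\theta m_\alpha+\frac12\rfloor$ otherwise. ∎

**Lemma 8.** *The linear system $A_i$ has no base points on $S$.*

*Proof.* Let $\theta=2^{-i}$ and write $A_i=(a',\rho';m')$. Let $\pi:S'\to\mathbb P^1\times\mathbb P^1$ blow up only the sites with $\theta m_\alpha\ge1$. It suffices to work on $S'$.

Consider $R=(a'+1,\rho'+1;\lfloor\theta m\rfloor)$. By Lemma 1, $R-J$ is nef, so $R$ is nef and $R^2>0$. By Lemma 7, $R$ is effective. In every characteristic, an effective nef divisor with positive square is numerically connected, and hence has $h^0(\mathcal O_R)=1$; see [18] and [19, Chapter 3]. Since $H^1(\mathcal O_{S'})=0$, it follows that $H^1(S',-R)=0$. On $S'$ we have $K_{S'}+R=A_i-J$. Serre duality therefore gives $H^1(S',A_i-J)=0$.

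Let $\mathcal I=\pi_*\mathcal O(-\sum m'_\alpha E_\alpha)$, an ideal sheaf of finite colength. The Leray sequence gives $H^1(\mathcal I(a'-1,\rho'-1))=0$. Also,

$$H^2(\mathcal I(a'-2,\rho'-2))=H^2(\mathcal O(a'-2,\rho'-2))=0.$$

Thus $\mathcal I(a',\rho')$ is $0$-regular with respect to $\mathcal O(1,1)$, and so it is globally generated [17, Lecture 14].

It remains to check that $\mathcal I$ generates $\mathcal O(-\sum m'_\alpha E_\alpha)$ on $S'$. This is clear at points in unmarked columns. Near $(x,0)$ for marked $x$, with $u=X-x$, the ideal $\mathcal I$ contains

$$(u,W)^{m'_x-\sum_pm'_p}\prod_p(u^2,\,W-t_pu)^{m'_p}.$$

The ideals $(u,W)$ and $(u^2,W-t_pu)$ generate $\mathcal O(-E_x)$ and $\mathcal O(-E_x-E_p)$, respectively. The claim follows. ∎

In the next proposition, it is essential that the third space lies $\kappa$ levels down. This keeps the recursion nearly binary.

**Proposition 9.** *Let $0\le i<h$, and fix a nonzero $\varphi''\in L(A_i-A_{i+\kappa}+\kappa\tau F)$. Let $\varphi,\varphi'$ be independent uniform elements of $L(A_{i+1})$. Except with negligible probability,*

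$$L(A_i+\sigma F)\subseteq\varphi\,L(A_{i+1}+\sigma F)+\varphi'L(A_{i+1}+\sigma F)+\varphi''L(A_{i+\kappa}+\sigma F).\tag{8}$$

*Proof.* Write $A=A_{i+1}$, $j=i+\kappa$, and $\theta=2^{-i-1}$. Let $\rho_A=\lceil\theta\rho\rceil+12$ and $\ell=\tau\rho_A/2$. Since $A_i\le2A$, it suffices to prove that the map

$$L(A+\sigma F)\oplus L(A+\sigma F)\oplus L(A_j+12\lambda F)\longrightarrow L(2A+\sigma F)\tag{9}$$

given by $(\varphi,\varphi',\varphi'')$ is onto. We prove this for a pair $(\varphi,\varphi')$ with indeterminate coordinates. Some maximal minor of (9) is then a nonzero polynomial of degree $U^{O(1)}$ in these coordinates, and the Schwartz-Zippel lemma completes the proof.

*Step 1: numerical estimates.* The square of the multiplicity of $A$ at $\alpha$ is at least $\theta^2m_\alpha^2-4\theta m_\alpha$. Therefore

$$A^2\le2(\tau+1)\rho_A+\theta^2P^2+26\theta a+4\theta|m|\le3\tau\rho_A=6\ell .$$

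Lemma 7 gives $\dim L(A-J)\ge\ell$. Put $\eta=2^{-j}/12$ and

$$B=\big(\lfloor\eta a\rfloor+\lambda,\ \lfloor\eta\rho\rfloor;\ \lceil m(A_j)/12\rceil\big).$$

Then $12(B+J)\le A_j+12\lambda F$. Since $\theta\rho\ge\frac12$, we have $\rho_A\le27\theta\rho$. So Lemma 7 also gives

$$\dim L(B)\ge\lambda\eta\rho/2\ge21\tau\theta\rho\ge\ell .$$

*Step 2: the generic intersection.* Extend scalars to $\overline{\mathbb F}$. Let $\mathbb A$ be the affine space of pairs $(\varphi,\varphi')$, and let $\mathbb K$ be its function field. Let $I\subseteq S\times\mathbb A$ be defined by $\varphi(z)=\varphi'(z)=0$. By Lemma 8, $I$ is a vector bundle over $S$. Hence it is integral, of dimension $\dim\mathbb A$.

Choose points $z_l=(X_l,W_l)$, for $1\le l\le\ell$, that are not blown up and that impose independent conditions on both $L(A-J)$ and $L(B)$. By Step 1, general points will do. Choose $\chi_l\in L(A-J)$ equal to $1$ at $z_l$ and to $0$ at the other chosen points. The pair

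$$\varphi=\sum_l\beta_l(X-X_l)\chi_l,\qquad\varphi'=\sum_l\beta_l(W-W_l)\chi_l$$

vanishes at every $z_l$. Its Jacobian determinant at $z_l$ equals $1$ when $\beta$ is the $l$-th unit vector. So for general $\beta$, all these intersections are transversal.

Consider the $\ell$-fold fiber product of $I$ over $\mathbb A$. We have found a point of it where the projection to $\mathbb A$ is étale, and where the $\ell$ zeros impose independent conditions on $L(B)$. Both conditions are open, and étale maps are open. So such a point also exists over the generic point of $\mathbb A$.

It follows that the zero scheme of the generic pair is $Z=\operatorname{Spec}\mathbb E$, where $\mathbb E$, the function field of $I$, is separable of degree $A^2\le6\ell$ over $\mathbb K$. It also follows that $L(B)$ spans a $\mathbb K$-subspace of $\mathbb E$ of dimension at least $\ell$. Moreover, $\mathbb E=\mathbb K(X,W)$. Since $I$ dominates $S$, every nonzero polynomial over $\overline{\mathbb F}$ is nonzero in $\mathbb E$.

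*Step 3: filling the field.* Let $\mathcal U\subseteq\mathbb E$ be the $\mathbb K$-span of $L(B+J)$. We claim that $\mathcal U^{12}=\mathbb E$. We use the theorem of Hou, Leung, and Xiang [9]: nonzero subspaces $\mathcal V,\mathcal V'$ of a finite separable field extension satisfy

$$\dim\mathcal V\mathcal V'\ge\dim\mathcal V+\dim\mathcal V'-\dim\mathbb M,$$

where $\mathbb M$ is the subfield that stabilizes $\mathcal V\mathcal V'$.

Suppose $\mathcal U^{d+1}\ne\mathbb E$. Its stabilizer $\mathbb M$ is then a proper subfield, so it omits $X$ or $W$. The space $\mathcal U$ contains $\chi,X\chi,W\chi$ for some $\chi\ne0$. Hence $\dim\mathcal U\mathbb M\ge2\dim\mathbb M$. Applying the theorem to $\mathcal U^d$ and $\mathcal U\mathbb M$ gives

$$\dim\mathcal U^{d+1}\ge\dim\mathcal U^d+\tfrac12\dim\mathcal U\mathbb M\ge\dim\mathcal U^d+\ell/2 .$$

If $\mathcal U^{12}\ne\mathbb E$, we obtain $\dim\mathcal U^{12}\ge13\ell/2>6\ell$, a contradiction. Consequently, $\varphi''L(A_j+12\lambda F)$ spans $\mathbb E$.

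*Step 4: the kernel.* Over $\mathbb K$, the generic pair gives the Koszul sequence

$$0\to\mathcal O(\sigma F)\to\mathcal O(A+\sigma F)^{\oplus2}\to\mathcal I_Z(2A+\sigma F)\to0 .$$

Here $H^1(S,\sigma F)=H^1(\mathbb P^1\times\mathbb P^1,\mathcal O(\sigma,0))=0$. So the first two summands of (9) map onto the kernel of restriction to $Z$. By Step 3, the third summand restricts onto $\mathbb E$. Thus (9) is onto. ∎

### B. The Re-Encoding Tree

For $0\le i<h$, choose independent uniform elements $\varphi_i,\varphi_i'\in L(A_{i+1})$ and $\gamma_i\in L(C_i)$. Put $\gamma_i=1$ for $i\ge h$. By Lemma 7, except with negligible probability,

$$\varphi''_i=\gamma_i\gamma_{i+1}\cdots\gamma_{i+\kappa-1}$$

is a nonzero element of $L(A_i-A_{i+\kappa}+\kappa\tau F)$.

For $i\ge h$, let $\Lambda_i$ consist of all polynomials of bidegree at most $(d_0,13)$, where $d_0=\sigma+2\tau$. For $i<h$, define

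$$\Lambda_i=\varphi_i\Lambda_{i+1}+\varphi'_i\Lambda_{i+1}+\varphi''_i\Lambda_{i+\kappa}.\tag{10}$$

By Proposition 9 and descending induction, except with negligible probability,

$$L(A_i+\sigma F)\subseteq\Lambda_i\qquad\text{for all }i.\tag{11}$$

Expanding (10) gives a tree whose edges carry the multipliers. A node at level $l$ has *scale* $2^{-l}$. The scales of its children add up to at most $1+1/h$ times its own, and the depth is at most $h$. Hence the leaves have total scale less than $3$, and all nodes together have total scale at most $3(h+1)$.

Every scale is at least $2^{-h-\kappa}$, so there are $\tilde O(\rho)$ nodes. Thus $\Lambda_i$ is parametrized linearly by $\tilde O(\rho)$ univariate *leaf polynomials* of degree at most $d_0$. Together they have $\tilde O(U)$ coefficients.

Call $f$ *$(\theta,c)$-close* if

$$\deg_Xf\le\theta a+c\tau,\qquad\deg_Wf\le\theta\rho+c,\qquad v_\alpha(f)\ge\theta b_\alpha-c\ \text{ for all }\alpha .$$

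Both parameters add under multiplication. The elements of $L(A_l)$ are $(2^{-l},13)$-close, and $\gamma_l\in L(A_{l+1})$. So the multiplier on an edge from level $l$ to level $l'$ is $(2^{-l}-2^{-l'},13\kappa)$-close. The elements of a leaf space $\Lambda_l$ are $(2^{-l},O(2^\kappa))$-close. Therefore every element of $\Lambda_l$ is $(2^{-l},\tilde O(1))$-close.

### C. Computing with Margins

The point of closeness is that only a few constraints remain undecided. These can be tested without expanding the tree.

**Definition 4.** The *margin* of $f$, of width $d$ at scale $\theta$, consists of:

1. the terms of $f$ of $X$-degree greater than $\theta a-d\tau$;
2. the terms of $f$ of $W$-degree greater than $\theta\rho-d$;
3. for each column $x$, the terms of $f_x$ of $u$-degree less than $\theta m_x+d$;
4. for each point $p$, the terms of $f_p$ of total degree less than $\theta b_p+d$.

Suppose $f$ is $(\theta,c)$-close, with $c,d=\tilde O(1)$ and $2^{-h-\kappa}\le\theta\le1$. Parts 1 and 2 have size $\tilde O(\theta U)$. Part 3 has size $\tilde O(\theta\rho)$ in any column, and size $\tilde O(\theta m_x+1)$ in a marked column. In part 4, only $\tilde O(1)$ total degrees occur, and every term has $u$-degree at least $\theta m_x-c$. So its size is $\tilde O(\theta m_p+1)$. Each part is a monomial times a polynomial supported in a box of the stated size; for part 4 this holds after substituting $uw$ for $w$.

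Suppose $f$ and $f'$ are $(\theta,c)$-close and $(\theta',c)$-close. Then each part of the margin of $ff'$, of width $d$ at scale $\theta+\theta'$, is a truncation of the product of the corresponding parts for $f$ and $f'$ of width $d+c$. Thus margins multiply in quasi-linear time. Since the tree has depth at most $h$, widths $\tilde O(1)$ suffice everywhere in it.

The margins of all the multipliers can be computed in $\tilde O(\rho U)$ operations. Indeed, there are $O(h)$ distinct multipliers, each of bidegree $(\tilde O(U),\tilde O(\rho))$. As in Lemma 2, remaindering gives part 3 to width $m_p+\tilde O(1)$ in the column of each point $p$. Then $m_p+\tilde O(1)$ Taylor shifts give part 4.

A *$\theta$-target* is a space of the form

$$\{f:\deg_Xf\le a',\ \deg_Wf\le\rho',\ v_\alpha(f)\ge b'_\alpha\text{ for all }\alpha\},$$

where $a'\ge[\theta a-1]^+$, $\rho'\ge[\theta\rho-1]^+$, and $b'_\alpha\le\theta b_\alpha+14$.

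**Proposition 10.** *Let $\theta=2^{-i}$ with $i\le h$, and suppose the multipliers defining $\Lambda_i$ are known. A $\theta$-target $V\subseteq\Lambda_i$ is described by $\tilde O(U)$ linear constraints on the leaf polynomials. It can be sampled in*

$$\tilde O\big(U\cdot\min\{\rho^{\omega-1},\ n\rho+U\}\big)\tag{12}$$

*operations.*

*Proof.* An element of $\Lambda_i$ lies in $V$ if and only if certain coefficients of its margin of width $14$ vanish. Part 3 is needed only in marked columns, so there are $\tilde O(U)$ such coefficients. The solutions of this system map linearly onto $V$. A uniform solution therefore gives a uniform element of $V$.

Expanding a solution by (10) costs $\tilde O(\theta'^2\rho U)$ at a node of scale $\theta'$, or $\tilde O(\rho U)$ in all. We give two ways to solve the system.

*First method.* Write $f=\sum_lq_l(X)\pi_l(X,W)$. Here the $q_l$ are the leaf polynomials, and $\pi_l$ is the product of the multipliers along a path, times a power $W^j$ with $j\le13$. Each $\pi_l$ is $(\theta,c)$-close with $c=\tilde O(1)$. Working down from the root, compute the margins of all the $\pi_l$, omitting part 3 in unmarked columns. This costs $\tilde O(U)$ per node. The constraints become congruences as follows.

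- In a marked column, the coefficient of $t^j$ in $f_x$ must be divisible by $u^{b'_x}$, where $u=X-x$. After cancelling the power of $u$ guaranteed by closeness, this is a congruence of order at most $c+14$. It is vacuous for $j\ge b'_x$.
- At a point, the coefficient of $w^j$ in $f_p$ must be divisible by $u^{[b'_p-j]^+}$. This is again a congruence of order at most $c+14$. It is vacuous for $j>\theta m_p+c+14$.
- The coefficients of $\tilde O(1)$ top powers of $W$ must vanish. Each condition is a congruence modulo a power of $X$ of degree $\tilde O(U)$, chosen large enough to force equality.
- For the $X$-degree, put $a_0=[a'-d_0]^+$. Terms of $\pi_l$ of $X$-degree below $a_0$ cannot violate the bound. Drop them and divide by $X^{a_0}$, which leaves degree $\tilde O(\tau)$. Require each coefficient of a power of $W$ in the resulting sum to equal a new unknown polynomial of degree at most $a'-a_0$. This adds $\tilde O(\rho)$ unknowns and $\tilde O(\rho)$ congruences, each of order $\tilde O(\tau)$.

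There are $\tilde O(\rho)$ unknowns, and the total order is $\tilde O(U)$. By (S1), a basis costs $\tilde O(\rho^{\omega-1}U)$. All degree bounds are $\tilde O(\tau)$, so a uniform solution then costs $\tilde O(\rho^2\tau)=\tilde O(\rho U)$.

*Second method.* By (S2), it suffices to evaluate the constraints on given leaf polynomials in $\tilde O(n\rho+U)$ operations. We compute margins upward from the leaves. At a node of scale $\theta'$, store parts 1–3, and store part 4 only at the points with $\theta'm_p>1$. There are at most $\theta'U$ such points. So the stored data have size $\tilde O(\theta'(n\rho+U))$.

At any other point, part 4 of width $d$ is determined by part 3 of width $d+1$. To recover it, reduce $\tilde O(1)$ polynomials in $t$ modulo $(t-t_p)^{\tilde O(1)}$. By simultaneous remaindering in each column, doing this for $s$ points costs $\tilde O(\theta'n\rho+s)$.

A leaf of scale $\theta'$ stores no part 4, and its margin costs $\tilde O(n+\tau)=\tilde O(\theta'(n\rho+U))$. At an internal node of scale $\theta'$, first recover the parts that it stores and its children do not. Then apply (10) to the margins. This also costs $\tilde O(\theta'(n\rho+U))$. The scales sum to $\tilde O(1)$, and recovering part 4 for all points at the root costs $\tilde O(n\rho+U)$. ∎

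**Corollary 11.** *Any $1$-target contained in $L(P)$ can be sampled at cost (12), without precomputed data.*

*Proof.* Construct the multipliers for $i=h-1,\dots,0$, in this order. The spaces $L(C_i)\subseteq L(A_{i+1})$ are $2^{-i-1}$-targets. By (11), they lie in $\Lambda_{i+1}$, which is already constructed. So Proposition 10 supplies $\varphi_i$, $\varphi_i'$, and $\gamma_i$. Finally, $L(P)\subseteq L(A_0)\subseteq\Lambda_0$, and one more application gives the sample. There are $3h+1$ applications in all. ∎

## VI. The Interpolation Procedure

Let $r_0$ and $m$ be given by Proposition 3, and put $\Delta=2r+2+57|m|=O(T)$. The following procedure returns two independent samples of $L(D)$, unless it aborts.

---

**Sample**$(D)$

**1** If all multiplicities of $D$ are zero, return two uniform polynomials within the degree bounds.

**2** Compute $(f_1,f_2):=$ **Sample**$(D')$, where $D'$ is the half of $D$. If $f_1=0$, return $(0,0)$.

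**3** Compute $G$, $P_0$, $P$, and the bounds defining $V$ in Proposition 6. If $P_0^2>\Delta$, abort the whole recursion.

**4** Sample $V$ twice by Corollary 11, multiply both results by $G^2$, and return them.

---

**Iterated Re-Encoding Algorithm**

- **Input:** The points $\mathcal P$, their multiplicities, and the set $\mathcal R$.
- **Re-encoding:** Compute $r_0$ and $m$ by Proposition 3.
- **Search:** By binary search in $[0,|m|]$, find the least $a$ for which **Sample**$(a,r_0;m)$ aborts or returns a nonzero polynomial.
- **Output:** Convert the polynomial returned for this $a$ into $\mathcal H$.

---

**Theorem 12.** *Let $k\ge2$, and let the finite field, the points, and the multiplicities be arbitrary. Let $\mathcal R\subseteq\mathcal P$ consist of $k$ points with distinct $X$-coordinates. Define $r$ and $T$ by (4) and (1). With probability at least $1-(nr)^{-2}$, the algorithm returns the reduced form of an interpolation polynomial of minimal weighted degree. It solves $\tilde O(1)$ linear systems, each with $\tilde O(T)$ constraints and unknowns. Its total cost, including their construction, is*

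$$\tilde O\big(k+T\cdot\min\{r^{\omega-1},\,nr\}\big)$$

*operations in $\mathbb F_q$.*

*Proof.* Take $|\mathbb F|\ge(nr)^C$ for a sufficiently large absolute constant $C$. This requires an extension of degree $O(\log(nr))$, which multiplies the cost by $\tilde O(1)$. The algorithm involves $\tilde O(1)$ events of negligible probability, so their total probability is at most $(nr)^{-2}$. Assume that none occurs; a run that exceeds the time bound is stopped.

By Proposition 4, $L(D')=0$ implies $L(D)=0$, which justifies Step 2. By Proposition 6, $V$ is a $1$-target contained in $L(P)$, and $L(D)=G^2V$. If the procedure does not abort, then

$$P^2=4P_0^2+4a(P_0)+4\rho(P_0)+2=O(T).$$

So Corollary 11 applies, with $U=O(T)$ and $\rho(P)\le r+1$. By induction, the procedure samples correctly whenever it does not abort.

Now suppose $a\le a^*$. An element of $L(a,r_0;m)$ is determined by its coefficient of $X^a$, so this space has dimension at most $r+1$. By Lemma 5 and (6), the space of every iterated half has dimension at most $r+1+28|m|$. Proposition 6 then gives $P_0^2\le\Delta$ at every level, and there is no abort.

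Thus the procedure returns zero for $a<a^*$, and a nonzero polynomial for $a=a^*$. For $a>a^*$, it aborts or returns a nonzero polynomial. The binary search therefore finds $a^*$, and Proposition 3 gives $\mathcal H$.

There are $\tilde O(1)$ calls to the procedure. The gcd, the products, and the valuations cost $\tilde O(rT)$ per call. For the valuations, we use Lemma 2: they are needed only up to the bounds $b_\alpha$ of the current class. Since $T\le nr$, Step 4 costs $\tilde O(T\min\{r^{\omega-1},nr\})$. Adding the cost in Proposition 3 completes the proof. ∎

**Corollary 13.** *With the same success probability, the following bounds hold.*

1. *For arbitrary multiplicities, both $\mathcal H$ and $\mathcal Q$ can be computed in $\tilde O(n^2N/k)$ operations, without fast matrix multiplication.*
2. *If $k/n$ is bounded below, both can be computed in $\tilde O(N^{2-2/\omega})$ operations.*
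3. *For $k<n$ and one point of multiplicity $m$ above each code locator, $\mathcal H$ can be computed in $\tilde O(k+r^{\omega-1}m(n-k))$ operations.*

*Proof.* By (4), $N=\Theta(kr^2)$. Inverting (5) involves polynomials of bidegree $(O(nr),r)$ and costs $\tilde O(nr^2)$. Since $T\le nr$, the total cost is $\tilde O(\min\{nr^\omega,n^2r^2\})$. This gives part 1. Part 2 follows from

$$\min\{nr^\omega,n^2r^2\}\le(nr^\omega)^{2/\omega}(n^2r^2)^{1-2/\omega}=(nr^2)^{2-2/\omega}.$$

In part 3, we have $r^2\le nm(m+1)/(k-1)\le6m^2(n-k)$. Hence $T=O(m(n-k))$. ∎

**Remark.** For a fixed code, the weighted degree of $\mathcal Q$ is at least the largest multiplicity, which is $\Omega(\sqrt N)$. The dense coefficient vector of $\mathcal Q$ therefore has length $\Theta(N)$. So part 1 is optimal in $N$ up to logarithmic factors. With $\omega=2.38$, part 2 lowers the worst-case exponent of $N$ at constant rate from $1.69$ to $1.16$.

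**Example.** Take the multiplicities of [15, Example 1] for the $(255,239)$ code, and multiply them all by $\xi$. After re-encoding, there remain $(463\xi^2+117\xi)/2$ constraints, whereas $T\le125\xi$. As $\xi$ grows, the reduced problem costs $O(\xi^5)$ with Koetter's algorithm and $\tilde O(\xi^{\omega+1})$ with [10,11]. Theorem 12 gives $\tilde O(\xi^2)$.

## VII. Conclusions

Re-encoding can be carried beyond the elimination of $k$ points. Up to logarithmic factors, each remaining point need contribute only as many constraints as its multiplicity. For every fixed code, this gives interpolation in quasi-linear time. The output is the reduced polynomial of [15], so the factorization procedure given there applies unchanged.

We have not proved the bound $\tilde O(N)$ uniformly in the code length. At constant rate, our bound exceeds it by the factor $\min\{n,r^{\omega-2}\}$. The algorithm is Monte Carlo and does not certify minimality. Its constants are large, and we make no claim of a practical gain at small multiplicities.
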